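\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xps}{\Omega_p^s}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\msupp}{\operatorname{SS}}

\newtheorem{teoi}{Theorem}
\renewcommand{\theteoi}{\Alph{teoi}}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Asymptotic Betti numbers of admissible-path spaces in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\xps$ be the space of admissible paths of energy at most $s$ from the origin to a vertical point $p$ of a step-two Carnot group of corank $l$. Agrachev, Gentile and Lerario proved that its total Betti number is $O(s^{l-1})$ when the group and the point are generic. We determine the leading term for every group. For almost every $p$ we give an integral formula for the leading coefficient and for the limit distribution of the Betti numbers. More generally, at every regular point where the homological dimension of $\xps$ is $O(s)$, the total Betti number has exact order $s^r$, where $r$ is the dimension of a semialgebraic set. The coefficient is quasi-periodic in $s$ and need not be constant. At the remaining regular points the bound $O(s^{l-1})$ can fail: in corank three the growth can exceed any prescribed power of $s$.
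\end{abstract}

\maketitle

\section{Introduction}
How much homology do the admissible paths between two points carry, when their energy is bounded by a large number? Agrachev, Gentile and Lerario \cite{AGL} studied this question in the following setting.

Let $A_1,\dots,A_l\in\mathfrak{so}(d)$ be linearly independent. A path $(x,y):[0,2\pi]\to G=\R^d\times\R^l$ is \emph{admissible} if $\dot x\in L^2$ and $\dot y_i=\frac12x^TA_i\dot x$, and its energy is $J=\frac12\int|\dot x|^2$. For a \emph{vertical} point $p\in 0\times\R^l$, let $\xps$ be the space of admissible paths from the origin to $p$ with $J\le s$. We call $p$ \emph{regular} if it is a regular value of the end-point map. All coefficients are in $\Z_2$. We write $b$, $\tilde b$ and $b_c$ for the total dimension of ordinary, reduced and compactly supported cohomology.

For a generic group and a generic vertical point, the main theorem of \cite{AGL} is the bound $b(\xps)=O(s^{l-1})$. It is accompanied by the estimate
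\begin{equation}\label{eq:tame}
\max\{i\mid b_i(\xps)\ne0\}=O(s).
\end{equation}
The leading term is considered there only for $l\le 2$. Our aim is to find it in every corank, and to see what happens when genericity is dropped. We call a regular vertical point \emph{tame} if \eqref{eq:tame} holds. In any group, all vertical points outside a semialgebraic set of dimension less than $l$ are tame. In a M\'etivier group every vertical $p\ne0$ is tame (Proposition \ref{generic}).

Identify $W=\operatorname{span}\{A_i\}$ with $(\R^l)^*$ by $\omega\mapsto\omega A=\sum\omega_iA_i$. Let $m=\lfloor d/2\rfloor$, and let $\alpha_1(\omega)\ge\dots\ge\alpha_m(\omega)\geq 0$ be the $m$ largest eigenvalues of the Hermitian matrix $h(\omega)=i\omega A$. We set
$$\alpha=(\alpha_1,\dots,\alpha_m):W\to\R^m,\qquad \nu=\dim\alpha(W)\le\min(l,m),\qquad P=\{\omega\in W\mid\omega(p)=1\}.$$

\begin{example}[An oscillating coefficient]\label{ex:osc}
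A real symmetric matrix $M$ depending linearly and injectively on $\omega$ defines a group by $\omega A=\left(\begin{smallmatrix}0&M\\-M&0\end{smallmatrix}\right)$. The $\alpha_j$ are then the absolute values of the eigenvalues of $M$. Take $\omega=(\sigma,x)$, $\omega(p)=\sigma$ and $M=\operatorname{diag}(x,x-\sigma,x-2\sigma,x-3\sigma)$. This $p$ is tame by Proposition \ref{generic}.

In corank two, $\tilde b(\xps)$ is the number of local extrema of the step function $\sum\lfloor s\alpha_j\rfloor$ on $P$ (see \cite{AGL} or Proposition \ref{complex}). After rescaling, this function is $\sum_{j=0}^3\lfloor|x-js|\rfloor$. Suppose $6s\notin\Z$. On $(0,s)$ and on $(2s,3s)$ there are two extrema per unit length. On $(s,2s)$ the function jumps up at $x\equiv0,s$ and down at $x\equiv2s,3s$ modulo $1$. This gives four extrema per unit length if the two pairs interlace, and two if they do not. Hence $b(\xps)=8s+O(1)$ when the fractional part of $s$ lies in $(\frac13,\frac23)$, and $b(\xps)=6s+O(1)$ otherwise.
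\end{example}

Both the exponent and the oscillation are governed by one set. A \emph{box} is a product $\prod_j[a_j,a_j')\subset\R^m$ of half-open intervals. For $B\subset\R^m$ put $P_B=P\cap\alpha^{-1}(B)$, and call $B$ \emph{active} if $b_c(P_B)\ne0$. The \emph{Pareto set} of $p$ is
$$D=\{y\in\R^m\mid\text{every neighborhood of $y$ contains an active box}\}.$$
It is semialgebraic and nonempty. Let $r=r(p)$ be its dimension.

If $r\ge1$, call $c\in\R$ a \emph{frequency} if $D\cap\{\kk\cdot y=c\}$ has dimension $r$ for some $\kk\in\Z^m$. The frequencies generate a group with a finite basis $c_1,\dots,c_\kappa$, and we define the \emph{phase} $\theta(s)=(sc_1,\dots,sc_\kappa)\in\T^\kappa=\R^\kappa/\Z^\kappa$. If $r=0$ we put $\kappa=0$. The individual Betti numbers are recorded by the measure
$$\mathfrak b_s=s^{-r}\sum_i\tilde b_i(\xps)\,\delta_{i/s}.$$

\begin{teoi}[The leading term]\label{A}
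Let $p$ be a regular vertical point of any step-two Carnot group. Then $r\le\nu-1$, and there are $c,C>0$ with $cs^r\le\tilde b(\xps)\le s^C$ for large $s$. The point $p$ is tame if and only if $D$ is bounded. In that case:
\begin{itemize}
\item[1.] $cs^r\le\tilde b(\xps)\le Cs^r$ for all large $s$.
\item[2.] For almost every $\theta\in\T^\kappa$, the measures $\mathfrak b_s$ converge weakly as $s\to\infty$ with $\theta(s)\to\theta$, and $s^{-r}\tilde b(\xps)$ tends to a number $\tau(p,\theta)>0$.
\item[3.] The mean $\frac1S\int_1^Ss^{-r}\tilde b(\xps)\,ds$ tends to $\tau(p)=\int_{\T^\kappa}\tau(p,\theta)\,d\theta$. If $\kappa=0$, then $\tilde b(\xps)=\tau(p)s^r+o(s^r)$.
\end{itemize}
\end{teoi}

For almost every point the limit is explicit. Let $W^\circ\subset W$ be the open dense cone where the multiplicities of the eigenvalues are locally constant and $d\alpha$ has rank $\nu$. Regard $p$ as a linear function on $W$. Let $\Sigma_p$ be the set of $\omega\in P\cap W^\circ$ that are nondegenerate critical points of $p$ on their fiber of $\alpha$. It is a $(\nu-1)$-manifold immersed by $\alpha$, and we give it the induced volume. Put $\Pi_\omega=d\alpha(T_\omega\Sigma_p)$. Let $R_\omega\supset\Pi_\omega$ be the subspace of $\R^m$ cut out by the integer relations $\kk\cdot\alpha\equiv0$ that hold near $\omega$.

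For a subspace $\Pi$ of a rational subspace $R$, with lattice $\mathcal L=R\cap\Z^m$, define
\begin{equation}\label{eq:beta}
\beta(\Pi,R)=\frac1{\vol(R/\mathcal L)}\sum_{\n\in\Z^m/\mathcal L}\ \int_{R\cap\Pi^\perp}b_c\big((\n+[0,1)^m)\cap(w+\Pi)\big)\,dw .
\end{equation}
For $R=\R^m$ this is the integral of $b_c$ over the slices of the half-open unit cube parallel to $\Pi$.

\begin{teoi}[A topological coarea formula in every corank]\label{B}
In any step-two Carnot group, almost every vertical $p$ is tame and has $r=\nu-1$ and $\kappa=0$. For such $p$ and every continuous $\psi$,
$$\lim_{s\to\infty}\int\psi\,d\mathfrak b_s=\int_{\Sigma_p}\psi\Big(2\sum_j\alpha_j(\omega)\Big)\,\beta(\Pi_\omega,R_\omega)\,d\vol(\omega).$$
In particular $\tilde b(\xps)=\tau(p)s^{\nu-1}+o(s^{\nu-1})$, with $\tau(p)=\int_{\Sigma_p}\beta\,d\vol\in(0,\infty)$.
\end{teoi}

Examples \ref{ex:hyp} and \ref{ex:two} evaluate $\beta$ in closed form. The second shows that the corank-two coefficient stated in \cite{AGL} needs a correction for some groups with $d\geq 6$.

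Regularity alone does not give any bound in terms of the corank.

\begin{teoi}[Fast growth in corank three]\label{C}
For every even $n\ge4$ there are a step-two Carnot group with $l=3$ and $d=2n+4$, and a regular vertical point $p$, such that $b(\xps)\ge cs^{n-2}$ for all large $s$.
\end{teoi}

We do not determine the exact order at regular points that are not tame, and we do not treat critical values of the end-point map.

The Fourier description of the paths and the use of the index of a family of quadratic forms come from \cite{AGL}, which relies on Agrachev's spectral sequence \cite{A88,AL}. Measures like $\mathfrak b_s$ were introduced in \cite[\S4]{A20}, where limits in low corank are announced. Related counts in corank one are in \cite{LR}. The relation between Pareto critical values and changes in homology is familiar in multiparameter persistence \cite{AB}. We handle it with the microsupport of Kashiwara and Schapira \cite{KS}.

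\subsection{Structure of the paper}
Section \ref{sec:pre} computes the cohomology of $\xps$ by a complex supported on a fine grid. Section \ref{sec:pareto} locates the active cells of this grid. The three theorems are proved in Section \ref{sec:top}. The Appendix lists the results we quote.

\section{Preliminaries}\label{sec:pre}
A locally compact space is \emph{acyclic} if $H_c^*=0$. Half-open intervals and closed half-spaces are acyclic, and so is any space that has a continuous map with acyclic fibers. The positive constants $c,C$ may change from line to line but never depend on $s$. For $y\in\R^m$ we write $|y|_1=\sum |y_j|$.

\subsection{Fourier coordinates}
A path ends at a vertical point exactly when $x$ is closed. We can then write
$$x(t)=\text{const}+\sum_{k\ge1}(2\pi k)^{-1/2}(z_ke^{ikt}+\bar z_ke^{-ikt}),\qquad z_k\in\C^d .$$
The energy is $J(z)=\sum k|z_k|^2$. The end point is $q(z)=\sum q(z_k)$, where $q(v)\in\R^l$ is defined by $\omega(q(v))=v^*h(\omega)v$. So $p$ fails to be regular exactly when $q(z)=p$ and $h(\omega)z_k=0$ for all $k$, for some $z$ and some $\omega\ne0$.

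We use the Euclidean norm $|\omega|^2=\sum\alpha_j(\omega)^2$ on $W$, so that $|q(v)|\le|v|^2$. Let $T^N=\{z\mid z_k=0\text{ for }k>N\}$.

\begin{lemma}\label{finite}
If $p$ is regular and $N\ge(2+s)^C$, then $\xps$ deformation retracts to $\xps\cap T^N$.
\end{lemma}
\begin{proof}
The vector $q(z)$ and the form $g_z(\omega,\eta)=\operatorname{Re}\sum_k\langle h(\omega)z_k,h(\eta)z_k\rangle$ are linear functions of the matrix $\rho=\sum z_kz_k^*$, which ranges over all positive semidefinite matrices. Regularity says that $g_z>0$ when $q(z)=p$. By compactness there is $\delta>0$ such that $g_z\ge\delta$ whenever $\tr\rho\le2s$ and $|q(z)-p|\le\delta$. This condition on $(s,\delta)$ is semialgebraic, so $\delta$ can be taken to be a negative power of $2+s$. Let $N\ge2s/\delta$.

Write $z=v+w\in\xps$ with $v\in T^N$ and $w\perp T^N$. Then $|q(w)|\le J(w)/N\le\delta/2$. For $t\in[0,1]$, replace $w$ by $\sqrt{1-t}\,w$ and move $v$ by
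$$\dot v_k=h(\eta)v_k,\qquad \eta=\tfrac12g_v^{-1}q(w).$$
We have $\frac d{dt}q(v)=q(w)$ and $\frac d{dt}J(v)\le2|\eta|J(v)\le J(w)$ as long as $J(v)\le 2s$. So the end point stays at $p$ and the total energy does not increase. The solution therefore exists up to $t=1$ and gives the retraction.
\end{proof}

\subsection{A complex on the grid}
Fix a regular $p$, a large $s$, and $N$ as in Lemma \ref{finite}. For $\n\in\{0,\dots,N\}^m$, the \emph{cell} $K_\n$ is $\prod_j[n_j/s,(n_j+1)/s)$, with the interval replaced by $[N/s,\infty)$ when $n_j=N$. We always take $N$ so large that the unbounded cells miss the bounded region under discussion. A \emph{grid box} is a box with corners in $s^{-1}\Z^m$. By (S1) of the Appendix, $b_c(P_K)\le C$ for all cells $K$.

Let $E\subset W\times T^N$ consist of the pairs $(\omega,z)$ such that each $z_k$ is a sum of eigenvectors of $h(\omega)$ with eigenvalues at least $k/s$. This set is closed and semialgebraic. Over $\alpha^{-1}(K_\n)$ it is a complex vector bundle of rank $|\n|_1$.

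\begin{propo}\label{complex}
There is a differential $\partial$ of degree one on
$$\cC^*=\bigoplus_\n H_c^{*-2|\n|_1}(P_{K_\n})$$
with the following properties.
\begin{itemize}
\item[(a)] $\tilde H^i(\xps)\simeq H^{i+l}(\cC)$.
\item[(b)] The entry of $\partial$ from $\n$ to $\n'$ vanishes unless $\n'\le\n$ and $1\le|\n-\n'|_1\le(l-2)/2$.
\item[(c)] For a grid box $B$, the summands and entries indexed by the cells of $B$ form a complex $\cC(B)$ whose cohomology is $H_c^*(E|_{P_B})$.
\end{itemize}
In particular $\tilde b(\xps)=\sum_\n b_c(P_{K_\n})$ when $l\le3$.
\end{propo}
\begin{proof}
Let $Z=\{(\omega,z)\in P\times T^N\mid J(z)\le s\,\omega(q(z))\}$ and project it to $T^N$. If $q(z)\notin\R p$, the fiber is a closed half-space of $P$. The rest of $Z$ is the product of $P$ with the infinite cone over the compact set $\xps\cap T^N$. Hence $H_c^{i+l}(Z)\simeq\tilde H^i(\xps)$.

Now project $Z$ to $P$. Each fiber is the set where a Hermitian form is nonpositive. It deformation retracts properly to the sum of the nonpositive eigenspaces, which is the fiber of $E$. So $Z\setminus E$ is acyclic and $H_c^*(Z)\simeq H_c^*(E|_P)$.

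Triangulate the one-point compactification of $E|_P$ compatibly with the sets $E|_{P_{K_\n}}$, and label each open simplex by its $\n$. The label is upper semicontinuous. So the coboundary on cochains vanishing at infinity is $\delta_0+\delta'$, where $\delta_0$ preserves labels and $\delta'$ strictly lowers them in the product order. By the Thom isomorphism, the cohomology of $\delta_0$ is $\cC$.

Choose a label-preserving contraction onto this cohomology, with inclusion $\iota$, projection $\pi$ and homotopy $\chi$. By the homological perturbation lemma, the differential $\partial=\sum_{j\ge0}\pi\delta'(\chi\delta')^j\iota$ computes $H_c^*(E|_P)$. This proves (a). (It is a connection matrix in the sense of \cite{Fr}.) The entry from $\n$ to $\n'$ involves only labels between the two, so the same construction applied to $E|_{P_B}$ proves (c).

Finally, this entry maps $H_c^a(P_{K_\n})$ to $H_c^{a'}(P_{K_{\n'}})$ with $a'-a=1+2|\n-\n'|_1$. Since $0\le a,a'\le l-1$, we get (b).
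\end{proof}

For a grid box $B$, let $\mathcal N(B)$ be the dimension of the \emph{rim} of $\cC(B)$, by which we mean the sum of the summands whose cells are within distance $l/s$ of $\partial B$.

\begin{lemma}\label{local}
If $I$ is the set of degrees occurring in $\cC(B)$, then
$$\sum_{i\in I}\dim H^i(\cC)\ge\dim H^*(\cC(B))-2\mathcal N(B).$$
If a family of disjoint grid boxes $B$ covers all active cells, then
$$\sum_i\Big|\dim H^i(\cC)-\sum_B\dim H^i(\cC(B))\Big|\le2\sum_B\mathcal N(B).$$
\end{lemma}
\begin{proof}
By (b), a cocycle of $\cC(B)$ with no component in the rim is a cocycle of $\cC$. If it is exact in $\cC$, then in $\cC(B)$ it is cohomologous to an element of the rim. This gives the first inequality. For the second, deleting the entries between different boxes changes $\partial$ by an operator of rank at most $\sum_B\mathcal N(B)$.
\end{proof}

The next lemma is a version of the splitting known for diagonal quadrics and moment-angle complexes \cite{LdM,BBCG}.

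\begin{lemma}\label{split}
Let $X_1,\dots,X_n$ be closed subsets of a locally compact space $X$, and let $Z=\{(x,z)\in X\times\C^n\mid z_i=0\text{ if }x\notin X_i\}$. Let $X_I$ be the set of points that lie in $X_i$ exactly for $i\in I$. Then $b_c(Z)=\sum_Ib_c(X_I)$.
\end{lemma}
\begin{proof}
Let $n=1$, and consider the closed subset $Z'=(X\times0)\cup(X_1\times[0,\infty))$. The composite $H_c^*(X\setminus X_1)\to H_c^*(Z)\to H_c^*(Z')$ is an isomorphism, because $X_1\times[0,\infty)$ is acyclic. So the exact sequence of the pair $(Z,X_1\times\C)$ splits, which is the claim. For general $n$, apply this to the last coordinate, with the space of the other coordinates as base, and use induction.
\end{proof}

\section{The Pareto set}\label{sec:pareto}
\subsection{The position of the active cells}
The map $\alpha:P\to\R^m$ is proper and semialgebraic. Let $F=R\alpha_*\Z_2$ be the direct image of the constant sheaf of $P$. Let $S^+$ be the set of $(y,\xi)$ in the microsupport $\msupp(F)$ with all $\xi_j>0$, and let $D'$ be the closure of its projection to $\R^m$.

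A \emph{slab} is a bounded set $U\cap V$, where $U=U-\R^m_{\ge0}$ is open and $V=V+\R^m_{\ge0}$ is closed. Boxes are slabs, and so are intersections of slabs. Poincar\'e--Lefschetz duality in $P$ gives
\begin{equation}\label{eq:dual}
H^i(U;R\Gamma_VF)=H^i(P_U,P_{U\setminus V})\simeq H_c^{l-1-i}(P_{U\cap V})^* .
\end{equation}

Call $y_0\in D'$ \emph{good} if the following hold over a neighborhood of it:
\begin{itemize}
\item $D'$ is an analytic manifold $Y$, all of whose points satisfy the same equations of the form $y_i=y_j$ or $y_j=0$;
\item $S^+$ is contained in the conormal bundle of $Y$ and has a continuous section over $Y$.
\end{itemize}
By (M1) and semialgebraic choice, the good points are open and dense in $D'$.

\begin{propo}\label{pareto}
\begin{itemize}
\item[(a)] Every active slab meets $D'$.
\item[(b)] If $y_0$ is good, then for all $y\in Y$ near $y_0$ and all large $s$ there is an active cell within distance $C/s$ of $y$.
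\item[(c)] $D=D'\neq\emptyset$ and $r\le\nu-1$. A semialgebraic cone of dimension less than $\nu$ meets $D$ in dimension less than $\nu-1$.
\end{itemize}
\end{propo}
\begin{proof}
(a) This is (M2) together with \eqref{eq:dual}.

(b) Let $\xi$ be the value of the section at $y$. For a large $t>0$ put
$$g(x)=\sum_j\xi_j\frac{e^{t(x_j-y_j)}-1}{t},\qquad f(x)=\sum_j\xi_j\frac{e^{2t(x_j-y_j)}-1}{2t}.$$
All partial derivatives of $f$ and $g$ are positive, and $f-g=\frac1{2t}\sum\xi_j(e^{t(x_j-y_j)}-1)^2$. Choose $t$ so that $f|_Y$ and $g|_Y$ have nondegenerate minima at $y$. Choose a ball $O$ about $y$ in which both restrictions are positive and noncritical away from $y$. Finally choose $\eta>0$ so that, with $V=\{g\ge-\eta\}$, the set $V\cap\{f\le\eta\}$ lies in $O$. These choices can be made uniformly in $y$.

Let $F'=R\Gamma_VF$. We claim that $df(x)\notin\msupp(F')$ whenever $f(x)<\eta$ and $x\ne y$. In the interior of $V$ this holds because $S^+$ is conormal to $Y$. A point $x\in\partial V\cap O$ is not in $Y$, so $\msupp(F)$ contains no positive covector at $x$. By (M3), neither does $\msupp(F')$.

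By (M4), the groups $H^*(\{f<c\};F')$ for $0<c\le\eta$ are isomorphic under restriction, and they equal the cohomology of $(R\Gamma_{\{f\ge0\}}F)_y$. This is nonzero by (M5).

Let $a'$ be the upper corner of the cell containing $y$, and let $U=\{x\mid x_j<a_j'\text{ for all }j\}$. For large $s$ we have $U\subset\{f<\eta\}$. For small $c$, the slab $\{f<c\}\cap V\setminus U$ misses $Y$. So by (a) the restriction
$$H^*(\{f<\eta\};F')\to H^*(\{f<c\}\cap U;F')$$
is an isomorphism. It factors through $H^*(U;F')$, and therefore the slab $U\cap V$ is active.

Cut this slab along the grid. By the exact sequences of the cuts, $K\cap V$ is active for some cell $K\subset U$. By (a) it contains a point $x\in Y$. We have $g(x)\ge0$ and $x_j-y_j\le1/s$ for all $j$, which forces $|x-y|\le C/s$. Hence $K\subset V$ for large $s$, and $K$ is active.

(c) We get $D\subset D'$ from (a), and $D'\subset D$ from (b) because $D$ is closed. Since $H^*_c(P)\ne0$, some large box is active, so $D\neq\emptyset$. At a good point $y$, the conormal $\xi$ satisfies $\xi\cdot y>0$. So $Y$ is transverse to the rays, and it generates a subcone of $\alpha(W)$ of dimension $\dim Y+1$. Both dimension statements follow.
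\end{proof}

An unbounded cell is an increasing union of relatively open boxes. So it too is inactive if it misses $D$.

\subsection{Points with bounded Pareto set}
\begin{propo}\label{generic}
The point $p\neq0$ is regular and $D$ is bounded in each of the following cases:
\begin{itemize}
\item[(a)] $\omega A$ is invertible for every $\omega\ne0$ with $\omega(p)=0$;
\item[(b)] $p$ lies outside a certain semialgebraic set of dimension less than $l$.
\end{itemize}
\end{propo}
\begin{proof}
Let $\Gamma_p$ be the set of $\omega\in P$ for which $p=\sum_iq(v_i)$, where the $v_i$ are eigenvectors of $h(\omega)$ with positive eigenvalues $\lambda_i$. For such $\omega$,
\begin{equation}\label{eq:one}
\sum_i\lambda_i|v_i|^2=\omega(p)=1.
\end{equation}
We first show that $D\subset\overline{\alpha(\Gamma_p)}$. Since $\alpha_1>0$ on $P$, it suffices to show that a box $K=\prod[a_j,a_j')$ with $a_1>0$ and $\overline K\cap\alpha(\Gamma_p)=\emptyset$ is inactive.

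Let $\epsilon>0$ be smaller than all the positive numbers among the $a_j$ and $a_j'$. Take $\omega\in P_{\overline K}$, and consider the vectors $q(v)$ for unit eigenvectors $v$ with eigenvalue at least $\epsilon$. Their convex hull is compact. It misses $\R p$, because $\omega$ is positive on it and $\omega\notin\Gamma_p$. So some $\eta$ with $\eta(p)=0$ is positive on this hull, and also on the hulls of nearby points.

A partition of unity now gives a vector field on $P$ along which, near $P_{\overline K}$, every $\alpha_j\ge\epsilon$ increases with speed at least $c$. Its orbits enter $P_K$ through the closed faces and leave through the open faces, at finite times that depend continuously on the point. Thus $P_K$ is homeomorphic to a product with $[0,1)$, and $K$ is inactive.

It remains to prove that $p$ is regular and that $\Gamma_p$ is bounded.

(a) If $q(z)=p$ and $h(\omega)z_k=0$ for all $k$, then $\omega(p)=0$ and $\omega A$ is singular, so $\omega=0$. For large $\omega\in P$, all positive eigenvalues exceed $c|\omega|$. Then \eqref{eq:one} gives $c|\omega||p|\le1$ on $\Gamma_p$.

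(b) Along a smooth family with constant multiplicities, an eigenvector $v$ with eigenvalue $\lambda$ satisfies $\dot\omega(q(v))=\dot\lambda|v|^2$.

Suppose the nonregular points have interior. As in \cite{AGL}, on a smaller open set we can choose $\omega\ne0$ depending smoothly on $p$, with constant multiplicities, such that $p=\sum q(v_i)$ with $v_i\in\ker h(\omega)$. Then $\omega(p)=0$ and $\dot\omega(p)=0$. So $\omega(\dot p)=0$ for every $\dot p$, which is absurd.

Suppose the points with unbounded $\Gamma_p$ have interior. Choose $\omega=\omega_{p,t}\in\Gamma_p$ semialgebraically, with $|\omega|\ge t$. On a smaller open set and for large $t$, this map is smooth and has constant multiplicities. By (S3) we may also assume that the logarithms of the positive eigenvalues have bounded derivatives in $p$. Differentiating $\omega(p)=1$ in $p$ and using \eqref{eq:one}, we find
$$|\omega(\dot p)|=\Big|\sum_i\dot\lambda_i|v_i|^2\Big|\le\max_i|\dot\lambda_i/\lambda_i|\le C|\dot p|.$$
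This contradicts $|\omega|\ge t$.
\end{proof}

\section{The topology of the admissible-path space}\label{sec:top}
\subsection{The order of growth}
We must show that the differential cannot cancel almost all the generators.

\begin{lemma}\label{lower}
Let $B$ be a grid box in a small enough neighborhood of a good point $y_0$. Then $\dim H^*(\cC(B))$ is at least $2^{-m}$ times the number of active cells in $B$.
\end{lemma}
\begin{proof}
Group the indices $j$ according to the distinct positive values among the coordinates of $y_0$. Over $P_B$ the corresponding groups of eigenvalues stay apart from each other and from the rest of the spectrum. They define spectral bundles $V_1,\dots,V_g$. Let $\lambda_i$ be the least eigenvalue on $V_i$, and define a closed subset $E'\subset E|_{P_B}$ by the conditions
$$z_k\in\bigoplus_{\lambda_i\ge k/s}V_i .$$
Over each cell, $E$ and $E'$ are both vector bundles. If $K_\n$ meets $D$, then $n_j$ is constant on each group and zero outside the groups, so $E=E'$ over this cell. If it misses $D$, both are acyclic over it. Hence $H_c^*(E')\simeq H^*(\cC(B))$.

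Let $\pi$ be the bundle of unitary frames of $V_1,\dots,V_g$. Its structure group is compact and connected, with total Betti number at most $2^m$. The Leray spectral sequence gives $b_c(\pi^*E')\le2^mb_c(E')$. It also gives $b_c(\pi^{-1}P_K)\ge1$ for every active cell $K$, since the term of lowest degree survives. Finally, Lemma \ref{split} applies to $\pi^*E'$ and gives $b_c(\pi^*E')=\sum_{K\subset B}b_c(\pi^{-1}P_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, up to part 1]
The polynomial upper bound follows from Lemma \ref{finite}, since there are $(N+1)^m$ cells.

Let $y_0$ be a good point and let $r_0=\dim Y$. Take a small box about $y_0$ whose boundary meets $Y$ in dimension less than $r_0$, and round it to a grid box $B$. By Proposition \ref{pareto}(b), $B$ contains at least $cs^{r_0}$ active cells. By (S2), $\mathcal N(B)=o(s^{r_0})$. Lemmas \ref{local} and \ref{lower} then give at least $cs^{r_0}$ independent classes in $\tilde H^*(\xps)$, in degrees $i$ with $i/s$ close to $2|y_0|_1$.

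Taking $r_0=r$ proves the lower bound. If $D$ is unbounded, we can take $|y_0|_1$ arbitrarily large, so \eqref{eq:tame} fails. If $D$ is bounded, there are $O(s^r)$ active cells by (S2), and all have $|\n|_1=O(s)$. This gives \eqref{eq:tame} and part 1.
\end{proof}

\subsection{Existence of the leading term}
In this subsection $p$ is tame and $\epsilon=1/s$.

If $r=0$, then for large $s$ the active cells are far apart and $\partial=0$. Moreover $H^*_c(P_K)$ is the same for all small boxes $K$ containing a given point of $D$, as one sees by cutting two such boxes along each other's faces. So $\mathfrak b_s$ converges, and Theorem \ref{A} holds. From now on $r\ge1$.

\begin{lemma}\label{lattice}
Let $\gamma(a,\epsilon)$ be an integer-valued semialgebraic function on $\R^m\times(0,1)$ that vanishes when $\operatorname{dist}(a,D)>C\epsilon$. For almost every $\theta$ and every continuous $\varphi$, the sums
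$$s^{-r}\sum_{a\in\epsilon\Z^m}\varphi(a)\gamma(a,\epsilon)$$
converge as $s\to\infty$ with $\theta(s)\to\theta$.
\end{lemma}
\begin{proof}
Outside a closed set of dimension less than $r$, the set $D$ is a finite disjoint union of relatively open connected analytic pieces $Y$. We can take each to be a graph $u\mapsto y(u)$ over an open set $O$ in a coordinate $r$-plane. By (S2), the points $a$ near the removed set contribute arbitrarily little. So we may assume that the support of $\varphi$ meets $D$ in a compact subset of one piece $Y$.

Write $v'$ for the projection of $v\in\R^m$ to the coordinate plane. For each $a$, the set of $u$ with $s(a'-u)\in[0,1)^r$ has measure $s^{-r}$. Up to $o(1)$, our sum is therefore
$$\int_O\varphi(y(u))\,\Phi(u,sy(u),\epsilon)\,du,\qquad \Phi(u,w,\epsilon)=\sum_{\substack{v\in\Z^m-w\\ v'\in[0,1)^r,\ |v|\le C}}\gamma(y(u)+\epsilon v,\epsilon).$$
The function $\Phi$ is bounded and $\Z^m$-periodic in $w$.

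Let $\mathcal K$ be the group of $\kk\in\Z^m$ for which $\kk\cdot y$ is a constant $c_\kk$ on $Y$. These constants, over all the pieces, are the frequencies. Let $R$ be the smallest rational subspace containing $Y$, and let $\mathcal T=R/(R\cap\Z^m)$. Then $sy(u)$ projects to $\mathcal T$.

If $\kk\notin\mathcal K$, then $\kk\cdot y(u)$ is a nonconstant analytic function. So $e^{2\pi is\kk\cdot y(u)}$ tends weakly to zero, by the Riemann--Lebesgue lemma. If $\kk\in\mathcal K$, this exponential equals $e^{2\pi isc_\kk}$, which is a character of $\T^\kappa$ evaluated at $\theta(s)$. Consequently the image of $du$ under $u\mapsto(u,sy(u))$ tends to a product $du\otimes\mathfrak m_\theta$ on $O\times\mathcal T$. The character is trivial exactly when $c_\kk=0$. So the average of $\mathfrak m_\theta$ over $\theta$ is the Haar probability measure of $\mathcal T$.

On $O\times\mathcal T\times(0,1)$ the function $\Phi$ is semialgebraic and takes finitely many values. Its discontinuities form a set of positive codimension, and the frontier of that set has still smaller dimension. So for $(u,w)$ outside a closed null subset of $O\times\mathcal T$, the function $\Phi$ equals a constant $\Phi_0(u,w)$ near $(u,w,0^+)$. By Fubini's theorem, the exceptional set is also null for $du\otimes\mathfrak m_\theta$, for almost every $\theta$. For these $\theta$ the sum tends to
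\begin{equation}\label{eq:limit}
\int_O\varphi(y(u))\int_{\mathcal T}\Phi_0(u,w)\,d\mathfrak m_\theta(w)\,du.
\end{equation}
Exhausting $O$ by countably many compact sets makes the exceptional set of $\theta$ independent of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts 2 and 3]
Fix an integer $L\geq 1$, and let $B_a=a+[0,L\epsilon)^m$. For $a\in\epsilon\Z^m$ put $\gamma_L(a,\epsilon)=\dim H^*(\cC(B_a))$.

Let $\Theta$ be the set of positive numbers of the form $a_j+i\epsilon$ with $1\le i<L$. If $k/s\notin\Theta$, then over $P_{B_a}$ the component $z_k$ ranges over a vector bundle. By the Thom isomorphism it can be dropped. So $\gamma_L(a,\epsilon)$ is $b_c$ of the set of $(\omega,(z_t)_{t\in\Theta})$, where $\omega\in P_{B_a}$ and $z_t$ is a sum of eigenvectors with eigenvalues at least $t$.

This description involves a bounded number of variables and makes sense for all real $(a,\epsilon)$. By (S1) it defines a semialgebraic function. At grid points the function vanishes unless $B_a$ meets $D$, so Lemma \ref{lattice} applies to it.

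There are $L^m$ partitions of the grid into translates of $[0,L\epsilon)^m$ by a coset of $L\epsilon\Z^m$. A given cell lies in a rim for a fraction $O(1/L)$ of them. The complex $\cC(B_a)$ lives in degrees $2s|a|_1+O(L)$. Averaging Lemma \ref{local} over the partitions gives
\begin{equation}\label{eq:blocks}
\int\psi\,d\mathfrak b_s=L^{-m}s^{-r}\sum_{a\in\epsilon\Z^m}\psi(2|a|_1)\,\gamma_L(a,\epsilon)+O(1/L)+o(1),
\end{equation}
where the term $O(1/L)$ is uniform in $s$. For almost every $\theta$, the first term converges for every $L$. Letting $L\to\infty$ proves part 2.

The upper and lower limits of $s^{-r}\tilde b(\xps)$ along $\theta(s)\to\theta$ are bounded functions of $\theta$. They are respectively upper and lower semicontinuous, and they agree almost everywhere. Since $\theta(s)$ is equidistributed in $\T^\kappa$, part 3 follows.
\end{proof}

\subsection{The coarea formula}
By Sard's theorem there is a smooth semialgebraic cone $\Lambda$, open in $\alpha(W)$ and with complement of dimension less than $\nu$, over which the multiplicities are locally constant and $\alpha$ is a proper submersion. Almost every linear function is Morse on a given fiber. By Fubini's theorem, for almost every $p$ we can shrink $\Lambda$, keeping these properties, so that $p$ is Morse on all its fibers and the number of distinct critical values is locally constant. Fix such a $p$, tame by Proposition \ref{generic}.

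Let $y_0\in\Lambda$, and let $\mu$ be the number of points of $\Sigma_p$ over $y_0$. They extend to $\mu$ smooth families of fiberwise critical points, with a common critical value $f(y)$ that is homogeneous of degree one. Near $y_0$, the set $\Sigma_p$ consists of $\mu$ sheets over $Y=\{f=1\}\subset\Lambda$. If $\mu=0$ we put $Y=\emptyset$.

\begin{lemma}\label{fold}
For boxes $K$ and grid boxes $B$ in a small neighborhood of $y_0$,
$$b_c(P_K)=\mu\,b_c(K\cap Y),\qquad\dim H^*(\cC(B))=\sum_{\text{cells }K\subset B}b_c(P_K).$$
\end{lemma}
\begin{proof}
Choose $\delta>0$ so that the fiber over $y_0$ has no critical value in $(1,1+\delta]$. In fiberwise Morse charts $p=f(y)+|v_+|^2-|v_-|^2$ about the $\mu$ critical points, let
$$X_i=\{v_+=0,\ |v_-|^2<f(y)-1\},\qquad X=X_1\sqcup\dots\sqcup X_\mu.$$
Over a neighborhood of $y_0$, the set $X$ is closed in $\{p>1\}\subset W$. Each $X_i$ is a bundle of open discs over $\{f>1\}$.

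Every ray meets $\alpha^{-1}(K)$ in a half-open interval or not at all, and the same holds for $K\cap\Lambda$. We deduce that the following sets have acyclic intersection with $\alpha^{-1}(K)$:
\begin{itemize}
\item $\{p\ge1\}$, by projecting along the rays;
\item $\{p>1+\delta\}$, because the intersection is a trivial bundle over the acyclic set $K\cap\Lambda$;
\item $\{1<p\le1+\delta\}\setminus X$, because in each fiber $\{p\le1+\delta\}$ deformation retracts to $\{p\le1\}\cup X$, by Morse theory.
\end{itemize}
Hence $H_c^*(P_K)\simeq H_c^{*+1}(X\cap\alpha^{-1}K)$. The set $K\cap\{f\ge1\}$ is acyclic too, so
$$b_c(X_i\cap\alpha^{-1}K)=b_c(K\cap\{f>1\})=b_c(K\cap Y).$$
This proves the first formula.

The restrictions of $E$ to the three sets above are acyclic over each cell, and hence over $B$. So $H_c^*(E|_{P_B})\simeq H_c^{*+1}(E|_{X\cap\alpha^{-1}B})$. Each $X_i$ lies in a small ball of $W$ where the multiplicities are constant, so $h$ has a continuous eigenframe on it. Lemma \ref{split} gives the second formula.
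\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{pareto}(c), the part of $D$ outside $\Lambda$ has dimension less than $\nu-1$. The same holds for the part of $\Sigma_p$ not over $\Lambda$, because its image is transverse to the rays. We ignore both. Lemma \ref{fold} gives $D\subset Y$ near $y_0\in\Lambda$.

Let $y\in Y$ and $\Pi=T_yY$. If $\Pi$ contains no nonzero vector of $\R^m_{\ge0}$, then small boxes with lower corner $y$ meet $Y$ only at $y$, and so $y\in D$. If $\Pi$ does contain such a vector, the slices in \eqref{eq:beta} are fibered by half-open intervals, and $\beta=0$. So only the part of $\Sigma_p$ over $D$ contributes to the integral.

\emph{The exponent.} Let $\omega_0$ be the point of $P$ of least norm. For almost every $p$ it lies in $W^\circ$. Its fiber lies in a sphere tangent to $P$, so $p$ has a nondegenerate maximum there, and $\omega_0\in\Sigma_p$. Every $v\in\Pi_{\omega_0}$ is orthogonal to $\alpha(\omega_0)$, and $v_j=0$ whenever $\alpha_j(\omega_0)=0$. Hence $\Pi_\omega\cap\R^m_{\ge0}=0$ at $\omega_0$, and also at nearby points. Thus $r=\nu-1$. If $\nu=1$, the theorem now follows from Lemma \ref{fold}, since $\beta(0,R)=1$. Assume $\nu\ge2$.

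\emph{The frequencies.} Suppose that $\kk\cdot y=c\ne0$ on an open piece of $Y$. By homogeneity, $\kk\cdot y=cf(y)$ on an open subset of $\Lambda$. At the fiberwise critical points we have $d(f\circ\alpha)=p$. So $d(\kk\cdot\alpha)=cp$ on a subset of $W$ of dimension $\nu\ge2$. The semialgebraic map $\omega\mapsto[d_\omega(\kk\cdot\alpha)]\in\R\mathrm P^{l-1}$ has fibers of dimension at least two only over a null set. There are countably many $\kk$, so $\kappa=0$ for almost every $p$.

\emph{The limit.} By the second formula of Lemma \ref{fold}, the first term of \eqref{eq:blocks} has the same limit for every $L$. We compute it from \eqref{eq:limit} with $L=1$ and $\gamma_1(a,\epsilon)=b_c(P_{B_a})$. Here $\mathfrak m_\theta$ is the Haar measure, and $R=R_\omega$.

Let $y=y(u)$, $w\in R$ and $\n\in\Z^m$. The first formula of Lemma \ref{fold} gives
$$\gamma_1(y+\epsilon(\n-w),\epsilon)=\mu\,b_c\big((\n+[0,1)^m)\cap(w+\epsilon^{-1}(Y-y))\big).$$
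The manifolds $\epsilon^{-1}(Y-y)\subset R$ converge smoothly to $\Pi$. For almost every $w$, the plane $w+\Pi$ is transverse in $R$ to all faces of the polytopes $(\n+[0,1]^m)\cap R$. By the isotopy lemma,
$$\Phi_0(u,w)=\mu\sum_{\n\in\Z^m}\mathbf 1_{[0,1)^r}\big((\n-w)'\big)\,b_c\big((\n+[0,1)^m)\cap(w+\Pi)\big).$$
To average over $\mathcal T$, unfold the sum over $R\cap\Z^m$ into an integral over $R=\Pi\oplus(R\cap\Pi^\perp)$. The last factor is constant along $\Pi$. The integral of the indicator along $\Pi$ is the Jacobian $d\vol_Y/du$. So the average is $\mu\,\beta(\Pi,R)\,d\vol_Y/du$. Since $\Sigma_p$ has $\mu$ sheets over $Y$, this is the stated formula. Theorem \ref{A} shows that $0<\tau(p)<\infty$.
\end{proof}

\begin{example}[Hyperplanes and free groups]\label{ex:hyp}
Let $\nu=m$. Then $R=\R^m$ and $\Pi=\xi^\perp$ for a unit vector $\xi$. We have $\beta=0$ unless the sign of $\xi$ can be chosen so that all $\xi_j>0$, and in that case
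$$\beta=2^{m-1}\min_j\xi_j .$$
Indeed, the slice $\{\xi\cdot y=t\}$ of $[0,1)^m$ is a simplex minus the closed convex sets $\{y_j\ge1\}$. Their nerve is $\{I\mid\xi_I\le t\}$, where $\xi_I=\sum_{j\in I}\xi_j$. Suppose $\xi_m$ is the least coordinate. The faces outside the star of the vertex $m$ are those with $m\notin I$ and $\xi_I\le t<\xi_I+\xi_m$. They are all maximal, so $b_c$ of the slice is their number. Integrating in $t$ gives the formula.

For the free group $W=\mathfrak{so}(d)$, let $p$ have normal form with entries $p_1>\dots>p_m>0$. The fiberwise critical points commute with $p$. So the integral is over the simplex $\{\sum p_j\omega_j=1,\ \omega_j>0\}$, and for almost every $p$
$$\tilde b(\xps)\sim\frac{(2s)^{m-1}}{(m-1)!\;p_1\cdots p_{m-1}} .$$
\end{example}

\begin{example}[Corank two]\label{ex:two}
Let $l=\nu=2$, and suppose the $\alpha_j$ satisfy no integer relation on an open set. A line with direction $v$ meets $[0,1)^m$ in an interval. For a generic line, $b_c=1$ exactly when it enters and leaves through facets $i,j$ with $v_iv_j<0$. Parametrize $P$ by $x\in\R$ and put $v=d\alpha/dx$. Sorting the lines by the time $t$ they spend in the cube, we obtain
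$$\tau(p)=\int_\R\ 2\sum_{v_i>0>v_j}|v_iv_j|\int_0^{1/\max_k|v_k|}\prod_{k\ne i,j}(1-t|v_k|)\,dt\,dx .$$
In our normalization, the integrand stated in the arXiv version of \cite{AGL} is $\sum|v_j|-|\sum v_j|$. This is twice the rate of the jumps of $\sum\lfloor s\alpha_j\rfloor$ in the less frequent direction. It is an upper bound for the integrand above, and the two agree for $m=2$. They differ when such jumps can be adjacent. For $v=(1,1,-2)$ the integrand above is $3$, not $4$. This value of $v$ occurs, up to order, for $M=\operatorname{diag}(\sigma+x,2\sigma+x,3\sigma-2x)$ near $x=0$. The strict inequality persists under perturbation of $W$ and $p$.
\end{example}

\subsection{Regular points with fast growth}
\begin{proof}[Proof of Theorem \ref{C}]
Let $e_0,\dots,e_{n-1}$ be the standard basis of $\R^n$. Define symmetric matrices by
$$(M_0)_{01}=(M_0)_{10}=-\tfrac12,\qquad(M_1)_{ij}=1\ \text{ if }i+j=n,\qquad(M_2)_{ij}=1\ \text{ if }i+j=n-1,$$
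with all other entries zero. We use the construction of Example \ref{ex:osc} with $\omega=(\sigma,x,y)$, $\omega(p)=\sigma$ and
$$M(\omega)=(\sigma M_0+xM_1+yM_2)\oplus(x+y)\oplus(x-y).$$
After a fixed unitary change of basis, $h=M\oplus(-M)$.

\emph{The point $p$ is regular.} Suppose that $q(z)=p$ and $h(\omega)z_k=0$ for all $k$, with $\omega\ne0$. Then $\sigma=\omega(p)=0$. We have $\det(xM_1+yM_2)=\pm y^n$ and $\ker M_1=\R e_0$. So $\ker M(\omega)$ lies in the span of $e_0$ and the last two basis vectors. The form $M(1,0,0)$ vanishes on this span. Hence the covector $(1,0,0)$ vanishes on $q(z)=p$, a contradiction.

\emph{The small eigenvalue.} Let $\phi(\delta,\eta)$ be the eigenvalue of $M_1+\delta M_2+\eta M_0$ near $0$. It is simple and analytic near $(0,0)$. The vector $v=\sum_i(-\delta)^ie_i$ satisfies $(M_1+\delta M_2)v=-\delta^ne_0$ and $v^TM_0v=\delta$. First-order perturbation theory gives
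$$\phi=\eta\delta-\delta^n+O(|\delta|^{n+1}+|\eta|\delta^2+\eta^2).$$
We work on the plane $sP=\{\sigma=s\}$, where the grid has unit size. Put $x=s^nX$ and $y=s^{n-1}Y$. On compact subsets of $\{X>0\}$, the matrix $M$ has the eigenvalue
$$\lambda=x\,\phi(y/x,s/x)=u-Xu^n+O(1/s),\qquad u=Y/X,$$
and the error estimate also holds for derivatives in $X$ and $Y$.

Consider the point $u=n/(n-1)$, $X=(u-1)/u^n$. There the function $u-Xu^n$ equals $1$ and satisfies $\partial_X<0$, $\partial_Y=0$ and $\partial_Y^2<0$. So near this point $\{\lambda<1\}=\{X>g_s(Y)\}$, where $g_s$ has a maximum and $-C\le g_s''\le-c$. On the curve $\lambda=1$ we have $dx/dy=sg_s'(Y)$. This slope lies in $[0,\frac12]$ on an interval of values of $y$ of length at least $cs^{n-2}$.

In the coordinates $\xi=x+y$ and $\zeta=x-y$, this arc is a graph $\zeta=\gamma(\xi)$ with slope in $[-1,-\frac13]$, and $\{\lambda<1\}$ lies above it. The range of $\gamma$ has length at least $cs^{n-2}$.

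\emph{Counting.} For each integer $j$ in this range, at distance at least $2$ from its ends, let $\xi_j=\gamma^{-1}(j)$ and
$$Q_j=\{\lfloor\xi\rfloor=\lfloor\xi_j\rfloor,\ \lfloor\zeta\rfloor=j,\ \lambda<1\}.$$
The slice of $Q_j$ at fixed $\xi$ is an open interval for $\lfloor\xi_j\rfloor\le\xi\le\xi_j$, and is half-open for the remaining $\xi$. Hence $b_c(Q_j)=1$.

The integer parts of the absolute values of the eigenvalues of $M$ are upper semicontinuous, and their sum is constant on each set $sP_K$. So each of them is locally constant there. This applies in particular to $\xi$, $\zeta$ and $\lambda$. It follows that $Q_j\cap sP_K$ is open and closed in $sP_K$. The $Q_j$ are disjoint and $l=3$, so Proposition \ref{complex} gives
$$\tilde b(\xps)=\sum_Kb_c(P_K)\ge\sum_j\sum_Kb_c(Q_j\cap sP_K)\ge\sum_jb_c(Q_j)\ge cs^{n-2}.\qedhere$$
\end{proof}

\appendix
\section{Semialgebraic sets}
Besides triangulation, stratification and semialgebraic choice \cite{BCR}, we use three facts.
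\begin{itemize}
\item[(S1)] A semialgebraic family is trivial over each piece of a finite semialgebraic partition of the parameter space \cite[Theorem 9.3.2]{BCR}. So for a family of locally closed sets, $b_c$ is a bounded semialgebraic function of the parameters.
\item[(S2)] Let $X$ range over a uniformly bounded semialgebraic family of sets of dimension at most $r$. For $s\ge1$, the set $X$ meets at most $C(\vol_r(X)s^r+s^{r-1})$ cubes of the grid of side $1/s$ \cite[Chapters 3 and 5]{YC}.
\item[(S3)] Let $f(p,t)>0$ be semialgebraic, for $p$ in an open set and $t$ large. On a smaller open set and for large $t$, we have $f=t^au(p,t^{-1/k})$ with $a\in\mathbb Q$, $k\in\mathbb N$, $u$ analytic and $u(p,0)\ne0$ \cite{Pa}.
\end{itemize}

\section{The microsupport}
Let $F$ be a bounded complex of sheaves on $\R^m$. The references are to \cite{KS}.
\begin{itemize}
\item[(M1)] If $F$ is semialgebraically constructible, then $\msupp(F)$ is semialgebraic. It lies in the union of the conormal bundles of a semialgebraic stratification, which can be chosen compatible with finitely many given semialgebraic sets (\S\S8.3--8.4).
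\item[(M2)] Let $U\cap V$ be a slab contained in an open set over which $\msupp(F)$ has no covector with all coordinates positive. Then $H^*(U;R\Gamma_VF)=0$ (Proposition 5.2.1, for the cone $-\R^m_{\ge0}$).
\item[(M3)] Let $V=\{g\ge a\}$ and $x\in\partial V$, and suppose $0\neq dg(x)\notin\msupp(F)$. Then $\msupp(R\Gamma_VF)\subset\msupp(F)-\R_{\ge0}\,dg$ at $x$ (Proposition 5.4.14).
\item[(M4)] Suppose $\operatorname{supp}F\cap\{f\le\eta\}$ is compact, and $df\notin\msupp(F)$ on $\{f<\eta\}$ except at one point $y$, where $f(y)=0$. Then the complexes $R\Gamma(\{f<c\};F)$ for $0<c\le\eta$ are isomorphic under restriction, and they are isomorphic to $(R\Gamma_{\{f\ge0\}}F)_y$ (the microlocal Morse lemma, Proposition 5.4.17 and Corollary 5.4.19).
\item[(M5)] Suppose that near $(y,\xi)\in\msupp(F)$ the microsupport lies in the conormal bundle of a submanifold $Y$. Then at $(y,\xi)$ the complex $F$ is microlocally isomorphic to a constant complex on $Y$ with stalk $M\ne0$ (Proposition 6.6.1). Consequently $(R\Gamma_{\{f\ge0\}}F)_y\simeq M$ whenever $f(y)=0$, $df(y)=\xi$ and $f\ge0$ on $Y$ near $y$.
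\end{itemize}

\end{document}
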